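\documentclass[10pt,twocolumn,aps,prl,amsmath,amssymb]{revtex4-1}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gE}{\gamma_{\rm E}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Equation of state and superfluid transition of the unitary Fermi gas\\
at next-to-next-to-leading order near four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near four dimensions the unitary Fermi gas can be expanded in its ladder
vertex function. The leading correction to Gaussian pair fluctuations is
known to work well at high temperature, but it fails before the superfluid
transition is reached. Here we evaluate all diagrams through second order in
$\epsilon=4-d$, obtain every virial coefficient to this order as a finite sum
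of elementary functions, and resum the terms responsible for the failure. The
resulting equation of state holds in the entire normal phase, including the
critical point. We find
$T_c/T_{\rm F}=0.2599-0.0112\,\epsilon-0.172\,\epsilon^2+\cO(\epsilon^3)$,
together with the critical chemical potential, pressure and entropy, which were
previously known to first order. The new order is the first to contain the
interaction between pairs. It lowers $T_c$ strongly, as experiments in three
dimensions require.
\end{abstract}
\maketitle

Atomic Fermi gases at a Feshbach resonance realize a strongly correlated
fluid whose interaction has no length scale. The equation of state of this
unitary gas has been measured \cite{Nascimbene2010,Ku2012} from the classical
regime through the superfluid transition, which occurs at
$T_c=0.167(13)T_{\rm F}$ \cite{Ku2012}. Describing the whole range in one
controlled calculation is a demanding test of many-body theory.

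Unbiased results come from the virial expansion, now estimated to fifth order
\cite{Liu2009,Hou2020}, from diagrammatic Monte Carlo in the normal phase
\cite{Houcke2012,Rossi2018}, and from lattice simulations, which give, for
example, $T_c=0.152(7)T_{\rm F}$ \cite{Burovski2006}. The Gaussian pair
fluctuation (GPF) theory \cite{Nozieres1985,SadeMelo1993} gives
$0.22T_{\rm F}$. It can be improved by self-consistency \cite{Haussmann2007}
or by Popov and Gor'kov--Melik-Barkhudarov corrections
\cite{Pieri2005,Pisani2018,Popov2026}, although at unitarity in three
dimensions these schemes have no small parameter. Such a parameter exists in
$d=4-\epsilon$ dimensions \cite{Nussinov2006,Nishida2006}. The ground-state
energy has been computed to next-to-next-to-leading order (NNLO) in $\epsilon$
\cite{Arnold2007}. At and above $T_c$, to our knowledge, the expansion has
remained at the next-to-leading order (NLO) obtained by Nishida
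\cite{Nishida2007}. Mulkerin, Liu and Hu \cite{Mulkerin2016} recast it as an
expansion in the vertex function and identified the term
$\langle S^{(4)}\rangle$ beyond GPF that enters at NNLO. They evaluated this
term numerically in two and three dimensions. Their result agrees with
experiment above $0.5T_{\rm F}$ and breaks down before the transition.

In this work we determine the NNLO equation of state of the whole normal
phase. We first reduce the diagrams to elementary functions at every order in
the fugacity. We then show that near four dimensions the theory of
Ref.~\cite{Mulkerin2016} fails because it leaves the critical point at its
ladder position, and we remove this defect. This yields the NNLO coefficients
of $T_c$ and of the critical thermodynamic functions. We work in perturbation
theory in $\epsilon$ and do not claim that the series converges. The
extrapolation to three dimensions is a separate, uncontrolled step, which we
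discuss last.

\textit{Effective field theory.} --- We set $\hbar=m=k_{\rm B}T=1$ and write
\begin{equation}
\delta=\epsilon/2,\quad h=d/2,\quad z=e^{\mu},\quad \ell=\ln2 .
\end{equation}
The pressure $p$ and density $n=\partial p/\partial\mu$ are given in units of
$\lambda^{-d}$, where $\lambda=\sqrt{2\pi}$ is the thermal wavelength.
Accordingly $\int_{\bf k}=\int d^dk/(2\pi)^{h}$, while $\sum_k$ and $\sum_q$
also include sums over fermionic and bosonic Matsubara frequencies $\omega$
and $\nu$. The fermion propagator is $G(k)=(k^2/2-\mu-i\omega)^{-1}$.

At unitarity, in dimensional regularization, the ladder vertex function is
$\Gamma^{-1}(q)=\sum_kG(k)G(q-k)$. Separating its two- and many-body parts
gives
\begin{align}
-g\Gamma^{-1}(q)&=E^{1-\delta}+g\Pi(q),\label{eq:vertex}\\
\Pi(q)&=\int_{\bf k}\frac{2f_{\bf k}}{({\bf k}-{\bf q}/2)^2+E},
\end{align}
where $E=q^2/4-2\mu-i\nu$, $f_{\bf k}$ is the Fermi function, and
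$g=-2^h/\varGamma(\delta-1)=4\delta+\cO(\delta^2)$, with $\varGamma$ Euler's
function. We thus have a theory of fermions and pairs, with pair propagator
$E^{\delta-1}$ and conversion amplitude $\sqrt g$, in which the vacuum bubble
is omitted.

No further ultraviolet pole in $\delta$ occurs \cite{Nishida2006,Nishida2007}.
Indeed, a subdiagram with $j$ legs has degree of divergence $6-2j$ at $d=4$.
The remaining vacuum subdiagrams with $j\le3$ vanish, because vacuum lines
run forward in time. Each pair line therefore costs one power of $\delta$,
and
\begin{align}
p={}&-2\Li_{h+1}(-z)-(1-\delta)\sum_q\ln E\nonumber\\
&-g\sum_qE^{\delta-1}\Pi+16\delta^2(\cB-\cF)+\cO(\delta^3),\label{eq:p}
\end{align}
where the three-loop terms, needed only at $d=4$, are
\begin{equation}
\cB=\frac12\sum_q\left[\frac{\Pi(q)}{E}\right]^2,\qquad
\cF=\sum_k[G(k)s(k)]^2 .
\end{equation}
Here $gs(k)=g\sum_qG(q-k)/E$ is the fermion self-energy. The term $\cB$ is
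part of GPF, and $16\delta^2\cF$ is the leading part of
$\langle S^{(4)}\rangle$ per unit volume.

\textit{Diagrams to all orders in the fugacity.} --- Let $z<1$. We write
every denominator as an integral over imaginary time, as in diagrammatic
virial calculations \cite{Kaplan2011,Leyronas2011}. By Poisson summation, a
frequency sum forces the total time around its loop to be a positive integer.
All momentum integrals are then Gaussian. The second term of
Eq.~(\ref{eq:p}) becomes $(1-\delta)2^h\Li_{h+1}(z^2)$.

In the third term we insert $f_{\bf k}=-\sum_{a\ge1}(-z)^ae^{-ak^2/2}$ and
call the integer $j$. Apart from the factor
$2^{h+1}g(-z)^{a+2j}/\varGamma(1-\delta)$, we obtain
\begin{equation}
\int_0^j\frac{(j-\tau)^{-\delta}d\tau}{[aj+(a+2j)\tau]^{2-\delta}}
=\frac{a^{\delta-1}}{2(1-\delta)j(j+a)},
\end{equation}
using the variable $(j-\tau)/[aj+(a+2j)\tau]$. Hence
\begin{align}
p={}&-2\Li_{h+1}(-z)+(1-\delta)2^h\Li_{h+1}(z^2)\nonumber\\
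&-4^h\frac{\sin\pi\delta}{\pi}\,\cT+16\delta^2(\cB-\cF)+\cO(\delta^3),
\label{eq:eos}\\
\cT={}&\sum_{a,j\ge1}\frac{(-1)^{a+1}a^{\delta-1}z^{a+2j}}{j(j+a)} .
\label{eq:T}
\end{align}

The same steps give, with $A=2a-\tau$,
\begin{equation}
s(k)=4\sum_{a\ge1}(-z)^a\!\int_0^a\!\frac{d\tau}{A^2}\,
z^{\tau}e^{i\omega\tau-k^2\tau(a-\tau)/2A}.\label{eq:s}
\end{equation}
The squared propagators in $\cB$ and $\cF$ each supply a factor of their
total time, and we find
\begin{align}
\cB&=4\sum_{a,b,j\ge1}(-z)^N\!\int\!
\frac{(N-A-B)_+\,dA\,dB}{(NAB-a^2B-b^2A)^2},\label{eq:Bint}\\
\cF&=16\!\sum_{a,b,w\ge1}\!(-z)^N\!\int\!
\frac{t_+\,dA\,dB}{(NAB-2a^2B-2b^2A)^2},\label{eq:Fint}
\end{align}
where $x_+=\max(x,0)$. In $\cB$ we have $N=a+b+2j$, $A=a+2\tau>a$ and
$B=b+2\tau'>b$, where $\tau,\tau'$ are the times in the two factors $\Pi$. In
$\cF$ we have $N=a+b+w$, $a<A<2a$, $b<B<2b$ and $t=A+B+w-2a-2b$.

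Both integrals are elementary (Supplemental Material, Sec.~A). The result is
\begin{equation}
\cB=4\sum_{a,b,j}\frac{(-z)^NW_{\rm B}}{abN},\quad
\cF=4\sum_{a,b,w}\frac{(-z)^NW_{\rm F}}{abN}.\label{eq:sums}
\end{equation}
With $r=(1+j/a)(1+j/b)-1$, the first weight is
\begin{align}
W_{\rm B}={}&(1+2r)\ln(4+4r)-4\sqrt{r(1+r)}\arsinh\sqrt r\nonumber\\
&-\frac{\ln(2+2j/a)}{1+2j/a}-\frac{\ln(2+2j/b)}{1+2j/b}.\label{eq:WB}
\end{align}
With $r=1-(1-w/a)(1-w/b)$, the second is
\begin{align}
W_{\rm F}={}&U_\kappa(r)-2\psi(w/a)-2\psi(w/b)\nonumber\\
&+4\psi\Big(\frac{w-b}{a}\Big)+4\psi\Big(\frac{w-a}{b}\Big),\label{eq:WF}\\
\psi(x)={}&\frac{\theta(x)}{1+x}\ln\frac{2\max(1,x)}{|1-x|},
\end{align}
where $\kappa$ counts how many of $a$, $b$, $a+b$ are smaller than $w$.
Writing $\rho=\sqrt{r(r+8)}$, we have for $\kappa\le2$
\begin{align}
U_\kappa={}&\Big(2+\frac r2\Big)\ln\frac{4(r/2)^\kappa}{|1-r|}
-\rho\ln\frac{4-r+\rho}{4\sqrt{|1-r|}}\nonumber\\
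&-\kappa\rho\arsinh\sqrt{r/8},
\end{align}
and $U_3=(4+r)\ln[|r|/(1-r)]$. At $w=a$, $b$ and $a+b$ the weight is defined
by continuity.

Equations~(\ref{eq:eos}), (\ref{eq:T}) and (\ref{eq:sums}) give every virial
coefficient at NNLO as a finite sum. For example, writing the interaction
part of $p$ as $2\sum_N\Delta b_Nz^N$, we have through $\cO(\epsilon^2)$
\begin{align}
\Delta b_3={}&-2\epsilon+\big(2\ell+8\ln\tfrac43\big)\epsilon^2,
\label{eq:b3}\\
\Delta b_4={}&\tfrac14+\tfrac{13}{24}\epsilon\nonumber\\
&+\big[\tfrac{95}{3}\ell+6\ln3-16\sqrt3\ln(2+\sqrt3)\big]\epsilon^2 .
\end{align}
The term $8\ln\frac43$ comes entirely from $\cF$. We confirm it independently
from the three-body problem in Sec.~A.

\textit{Reaching the transition.} --- Equation~(\ref{eq:eos}) is singular at
$z=1$, whereas the transition lies at $\mu_c>0$. The critical point is the
zero of the full inverse pair propagator at $q=0$. To order $g^2$ the only
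correction to the ladder is a self-energy insertion on either line of the
bubble, so that
\begin{equation}
-g\Gamma^{-1}(0)+g^2S=0,\quad S=2\sum_kG(k)^2G(-k)s(k),\label{eq:crit}
\end{equation}
with $S$ evaluated at $\mu=0$ and $d=4$. This is the Popov diagram of
Ref.~\cite{Pieri2005}, which contains the repulsion between pairs. In Sec.~C
we find $S=1.5065(2)$.

Integrating over momentum first gives
\begin{equation}
-g\Gamma^{-1}(0)=2^{h+1}\sum_{\omega>0}
\frac{{\rm Im}(-\mu-i\omega)^{1-\delta}}{\omega}.
\end{equation}
We expand in $\mu$ and use
$\sum_{\omega>0}\omega^{-x}=\pi^{-x}(1-2^{-x})\zeta(x)$. The slope is
$-2+\cO(\delta)$, the quadratic term is $\cO(\delta\mu^2)$, and the zero lies
at $\mu_{\rm L}=2\ell\delta-(2\ell k_0+\ell^2)\delta^2+\cO(\delta^3)$, where
$k_0=\gE-1-\ln\pi$. Therefore $\mu_c=\mu_1\delta+\mu_2\delta^2+\dots$, with
\begin{equation}
\mu_1=2\ell,\qquad \mu_2=8S-2\ell k_0-\ell^2=13.744(2).\label{eq:mu2}
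\end{equation}

This explains the breakdown of the truncated theory near four dimensions. The
pressure $-\langle S^{(4)}\rangle$ depends on the density $n_{\rm p}$ of slow
pairs as $-g^2Sn_{\rm p}$. If $n_{\rm p}$ is computed with the ladder vertex,
then $\partial n_{\rm p}/\partial\mu\propto(\mu_{\rm L}-\mu)^{-\delta}$. Since
$S>0$, the density tends to $-\infty$ at $\mu_{\rm L}<\mu_c$. Repeated
insertions of $S$ are more singular still, and their sum moves the
singularity to $\mu_c$.

The remedy, familiar from critical phenomena and the dilute Bose gas
\cite{ZinnJustin,Baym1999,Arnold2001}, is to expand at fixed distance from the
true critical point. We write Eq.~(\ref{eq:eos}) as
$p=\sum_i\delta^ip_i(z)$ and expand instead at fixed $y=e^{\mu-\mu_c}$:
\begin{align}
p={}&p_0+\delta\,(p_1+\mu_1p_0')\nonumber\\
&+\delta^2\big(p_2+\mu_1p_1'+\mu_2p_0'+\tfrac12\mu_1^2p_0''\big)
+\cO(\delta^3).\label{eq:main}
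\end{align}
All functions on the right are evaluated at fugacity $y$, a prime denotes
$y\,d/dy$, and $n=p'$. Equation~(\ref{eq:main}) is our equation of state for
the entire normal phase, $0<y\le1$. Individual terms of $n$ diverge as
$(1-y)^{-1}$, $\ln^2(1-y)$ and $\ln(1-y)$. We show in Sec.~D that all these
divergences cancel. The last cancels only for the value of $\mu_2$ in
Eq.~(\ref{eq:mu2}), which checks the calculation.

Standard infrared power counting shows that higher orders do not alter these
coefficients. The only soft modes are static pairs $\varphi$, which form a
classical $|\varphi|^4$ theory with coupling $\cO(\delta^2)$. Once its mass is
measured from the critical value, the free energy and
$\langle|\varphi|^2\rangle$ are infrared finite at each order in $\delta$
\cite{ZinnJustin}. Perturbation theory fails only for
$1-y\lesssim\delta^{1/\delta}$ \cite{Symanzik1973}. The effect of this window
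on $\mu_c$, $p$ and $n$ is smaller than any power of $\delta$. This does not
apply to the compressibility and specific heat at $T_c$, which are singular.

\textit{Critical equation of state.} --- Taking $y\to1$ in
Eq.~(\ref{eq:main}) (Secs.~B--D), we obtain, up to $\cO(\epsilon^3)$,
\begin{align}
\mu_c&=\epsilon\ln2+3.436(1)\,\epsilon^2,\label{eq:muc}\\
n_c&=\tfrac32\pi^2-1.8728\,\epsilon+18.72(2)\,\epsilon^2,\label{eq:nc}\\
p_c&=\tfrac{11}2\zeta(3)+0.5174\,\epsilon+29.21(2)\,\epsilon^2 .\label{eq:pc}
\end{align}
The entropy per particle, $(h+1)p/n-\mu$, is
$1.340-0.642\epsilon+0.78\epsilon^2$. The relation
\begin{equation}
T/T_{\rm F}=\big[\varGamma(h+1)\,n/2\big]^{-1/h}\label{eq:TF}
\end{equation}
gives the critical temperature
\begin{equation}
\frac{T_c}{T_{\rm F}}=0.2599-0.0112\,\epsilon-0.172\,\epsilon^2
+\cO(\epsilon^3).\label{eq:Tc}
\end{equation}
The first two orders reproduce Ref.~\cite{Nishida2007}, whose numerical
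constants $C_P=8.4144$ and $C_N=1.92181$ are $7\zeta(3)$ and $4\ln^22$. The
$\epsilon^2$ terms are new.

The smallness of the NLO correction to $T_c$ is thus no sign of rapid
convergence, since pairs do not yet interact with one another at that order.
If we drop $\cF$ and $S$, which leaves GPF, the coefficient $18.72$ in
Eq.~(\ref{eq:nc}) falls to $0.91$. About $95\%$ of the NNLO critical density
coefficient therefore comes from beyond GPF. As a consistency check, the GPF
density series at $\epsilon=1$, inserted in Eq.~(\ref{eq:TF}), gives
$T_c=0.228T_{\rm F}$, close to the known GPF value $0.22T_{\rm F}$. For the
full theory the same procedure gives $0.238$ at NLO and $0.131$ at NNLO, on
either side of the measured value.

One may also impose the limit $T_c/T_{\rm F}\sim e^{-1/(d-2)}$ as $d\to2$, as
proposed in Ref.~\cite{Nishida2007}. The function
\begin{equation}
(d-2)\ln\frac{T_{\rm F}}{T_c}=2.6949-1.2616\,\epsilon+1.284\,\epsilon^2+\dots
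\end{equation}
must then equal $1$ at $\epsilon=2$. Table~\ref{tab:pade} lists all Pad\'e
approximants fixed by these conditions. The only regular near-diagonal one at
NNLO gives $0.167$. Given the spread of the others, its exact agreement with
experiment is fortuitous. The large coefficients also prevent a direct use of
the other series at $\epsilon=1$. For instance, $\mu_c$ moves from $0.69$ to
$4.1$ and the entropy from $0.70$ to $1.5$, against measured values of about
$2.5$ and $0.7$ \cite{Ku2012}.

\begin{table}
\caption{$T_c/T_{\rm F}$ in three dimensions from two-point Pad\'e
approximants. The $[1/2]$ approximant has a pole in $0<\epsilon<2$.
Experiment gives $0.167(13)$ \cite{Ku2012}.}\label{tab:pade}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
\multicolumn{3}{c|}{NLO}&\multicolumn{3}{c}{NNLO}\\
$[2/0]$&$[1/1]$&$[0/2]$&$[3/0]$&$[2/1]$&$[0/3]$\\ \hline
0.194&0.186&0.197&0.113&0.167&0.153
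\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Conclusions.} --- We have carried the finite-temperature $\epsilon$
expansion of the unitary Fermi gas to NNLO. Near four dimensions, this extends
the beyond-GPF theory of Ref.~\cite{Mulkerin2016} to the whole normal phase,
with all virial coefficients in closed form and a finite limit at the
transition. Equations~(\ref{eq:muc})--(\ref{eq:pc}) and (\ref{eq:Tc}) provide
benchmarks for any theory of interacting pairs that can be continued in
dimension. In three dimensions the new term shifts $T_c$ in the right
direction and by the right order of magnitude, but it does not reach the
precision of Monte Carlo methods. The first diagram outside the
self-consistent $T$-matrix theory enters at the next order, $\epsilon^3$.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

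We use $M=-2\mu>0$, $L=\ln M$, $u=1/a$, $v=1/b$ and $\sigma=u+v$. Further,
$\eta(x)=(1-2^{1-x})\zeta(x)$, and $\gamma_1=-0.072816$ is the first Stieltjes
constant. Alternating series at $z=1$ are Abel sums, which we evaluate by
repeated averaging of partial sums. All decimals follow from the series below,
without simulation. Quoted uncertainties estimate the omitted terms and are
not rigorous bounds.

\subsection*{A. The three-loop integrals}

Both Eqs.~(\ref{eq:Bint}) and (\ref{eq:Fint}) contain an integral
$I=\int t_+\,dA\,dB/(NAB-\alpha_1B-\alpha_2A)^2$ with $t$ linear in $A+B$. Put
$X=NA-\alpha_1$, $Y=NB-\alpha_2$ and $c=\alpha_1\alpha_2$. Then
$Nt=\pm(X+Y-\Lambda)$ for a constant $\Lambda$, with the upper sign for $\cF$,
and
\begin{equation}
NI=\pm\int_{t>0}dX\,dY\,\frac{X+Y-\Lambda}{(XY-c)^2}.
\end{equation}
With $Q(x)=x(\Lambda-x)-c$, define
\begin{equation}
\Phi(X,Y)=\Big(\frac{\Lambda}{2c}-\frac1X\Big)\ln\Big|\frac{XY-c}{Q(X)}\Big|
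+\Big(\frac{\Lambda}{2c}-\frac1Y\Big)\ln\Big|\frac{XY-c}{Q(Y)}\Big|
-\frac{\Lambda^2-4c}{2c}\int_{\Lambda-X}^{Y}\frac{dx}{Q(x)} .
\end{equation}
Differentiation shows that
$\partial_X\partial_Y\Phi=(X+Y-\Lambda)/(XY-c)^2$, and that $\Phi$ and its
gradient vanish on the line $X+Y=\Lambda$. Hence $\pm NI$ is the alternating
sum of $\Phi$ over the corners of the integration domain at which $t>0$. The
parts of the last integral that lie outside the domain cancel in this sum.

For $\cB$ we have $c=a^2b^2$ and $\Lambda=2ab(1+2r)$. The only corner is
$X=a(2j+b)$, $Y=b(2j+a)$. There $(XY-c)/Q(X)=b/[2(j+b)]$, and the last
integral equals $-2(\Lambda^2-4c)^{-1/2}\arsinh\sqrt r$. This gives
$W_{\rm B}=abNI$ as in Eq.~(\ref{eq:WB}).

For $\cF$ we have $c=4a^2b^2$, $\Lambda=ab(4+r)$ and
$\Lambda^2-4c=(ab\rho)^2$. The corner data are
\begin{equation*}
\begin{array}{c|cccc}
(A,B)&(2a,2b)&(a,2b)&(2a,b)&(a,b)\\ \hline
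\text{sign}&+&-&-&+\\
t&w&w-a&w-b&w-a-b\\
X&2a(w+b)&a(w+b-a)&2a(w+b)&a(w+b-a)\\
(XY-c)/Q(X)\ &\ 2b/(b-w)\ &\ 2b/(a+b-w)\ &\ -b/w\ &\ -b/(w-a)
\end{array}
\end{equation*}
and those for $Y$ follow from $a\leftrightarrow b$. The sum of the last
integrals is $2\Theta/(ab\rho)$. The addition formula for $\tanh$ gives
$\tanh\Theta=\rho/(4-r)$, $\rho/(3r)$ and $\rho/(2+r)$ for $\kappa=0,1,2$,
while $\Theta=0$ for $\kappa=3$. The first three values of $\Theta$ increase
in steps of $\arsinh\sqrt{r/8}$. Collecting logarithms gives
$W_{\rm F}=4abNI$ as in Eq.~(\ref{eq:WF}). The lowest weights, with arguments
$(a,b,w)$ or $(a,b,j)$, are
\begin{gather}
W_{\rm F}(1,1,1)=3\ln\tfrac43,\qquad W_{\rm F}(1,1,2)=\tfrac{16}3\ell,\qquad
W_{\rm F}(1,2,1)=\tfrac{16}3\ell-3\ln3,\nonumber\\
W_{\rm B}(1,1,1)=\tfrac{80}3\ell-8\sqrt3\ln(2+\sqrt3).
\end{gather}

To check the sign and normalization of $\cF$ we use the three-body
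determinant, in the spirit of Ref.~\cite{Castin2013}. By scale invariance,
$3^{-h}\Delta b_3$ is the coefficient of $\ln(-\mathcal E)$ in
$\ln\det(1+\mathcal K)$, where $\mathcal K$ is the atom--pair exchange kernel
at energy $\mathcal E$. At $\mathcal E=0$ and to lowest order in $\delta$, we
have $\mathcal K=4g/[3k^2(k^2+k'^2+{\bf k}\cdot{\bf k}')]$. Averaging over
angles, with $x=k'/k$,
\begin{equation}
{\rm Tr}\,\mathcal K^2=\frac{8g^2}{9}\int\frac{dk}{k}\int_0^\infty\frac{dx}{x}
\Big[\frac{1+x^2}{\sqrt{1+x^2+x^4}}-1\Big]
=\frac{8g^2}{9}\ln\frac43\int\frac{dk}{k}.
\end{equation}
The energy cuts off the logarithm, so $\int dk/k\to-\frac12\ln(-\mathcal E)$.
Thus $-\frac12{\rm Tr}\,\mathcal K^2$ contributes
$2g^2\ln\frac43=8\epsilon^2\ln\frac43$ to $\Delta b_3$, in agreement with
Eq.~(\ref{eq:b3}).

\subsection*{B. The Gaussian terms near $z=1$}

We need $p_0$ through $M^3$, $p_1$ through $M^2$, and $p_2$ through $M$. To
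this accuracy
\begin{equation}
\Li_{3-\delta}(e^{-M})=\zeta(3-\delta)-\zeta(2-\delta)M
+\frac{M^2}{2}\Big\{\frac32-L+\delta\Big[\frac12\Big(\frac32-\gE-L\Big)^2
+\frac{\pi^2}{12}+\frac58+\gamma_1\Big]\Big\}+\frac{M^3}{12}.\label{eq:Li}
\end{equation}
Partial fractions give
$\sum_jz^{a+2j}/[j(j+a)]=a^{-1}[2\sinh(aM/2)\ln(1-e^{-M})
+\sum_{i=1}^ae^{M(a/2-i)}/i]$. Let $\cH(x)=\sum_a(-1)^{a+1}H_aa^{-x}$, where
$H_a$ are the harmonic numbers. Then
\begin{equation}
\cT=\cH(2-\delta)+M\big[(L-1)\eta(1-\delta)+\tfrac12\cH(1-\delta)\big]
-\frac{3\ell+2}{16}M^2 .\label{eq:Texp}
\end{equation}
Here $\cH(2)=\frac58\zeta(3)$, $\cH(1)=\pi^2/12-\ell^2/2$,
$\cH'(2)=0.1360$, $\cH'(1)=0.2035$ and $\eta'(1)=\gE\ell-\ell^2/2$.

We split $\cB$ into its $\nu=0$ and $\nu\neq0$ parts. At $\nu=0$ the
substitution $a+2\tau=ae^{\vartheta}$ allows the sum over $a$ to be done:
\begin{equation}
\Pi=\int_0^\infty d\vartheta\,e^{-\vartheta}
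\ln\big(1+e^{-E\sinh\vartheta-Me^{-\vartheta}/2}\big)
=\Pi_0(E)-M\Pi_1(E)+\dots,\qquad
\cB_{\nu=0}=2\int_M^\infty dE\,\frac{E-M}{E^2}\,\Pi^2 .
\end{equation}
An integration by parts gives $\Pi_0+2E\Pi_1=\ell+E\,\partial_E\Pi_0$. The
Mellin transform of $\Pi_0$ is
\begin{equation}
\widetilde\Pi(x)=2^{x-1}\eta(1+x)\,
\frac{\varGamma(x)\varGamma(1-x)\varGamma(\frac{1+x}2)}
{\varGamma(\frac{3-x}2)} .
\end{equation}
Its poles give $\Pi_0=\ell+\frac14E(\ln E+k_1)+\dots$ with $k_1=k_0+\frac12$.
Its constant Laurent coefficient is $\ell-\frac32\ell^2$ at $x=0$, and at
$x=-1$ it is
\begin{equation}
K=-\frac14\Big[\frac{k_1^2}{2}+\frac{5\pi^2}{24}+\frac18-\gamma_1
-\frac{\gE^2}{2}-\ell^2\Big]=-0.54418 .
\end{equation}
Let f.p.\ denote the constant term of $\int_M^\infty dE$ as $M\to0$, so that
$K={\rm f.p.}\int\Pi_0/E^2$. Parseval's formula gives
\begin{align}
J_0&\equiv{\rm f.p.}\!\int\frac{\Pi_0^2}{E}
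=-\frac32\ell^3+\frac\pi2\int_{-\infty}^{\infty}\frac{dt}{\sinh^2\pi t}
\Big[\frac{|\eta(1+it)|^2}{1+t^2}-\ell^2\Big]=-0.5589,\\
J&\equiv\int_0^\infty dE\,\frac{(\Pi_0-\ell)^2}{E^2}
=\int_{-\infty}^\infty\frac{dt}{2\pi}\,
\big|\widetilde\Pi(-\tfrac12+it)\big|^2=0.5887 .
\end{align}
For $J_0$ we used $|\eta(1+it)|^2=\ell^2(1+0.14751t^2+0.0033t^4+\dots)$ and
$\frac\pi2\int t^2dt/[(1+t^2)\sinh^2\pi t]=\zeta(2)-\frac32$. The integrand of
$J$ is $1.11807(1+0.1050t^2+0.001t^4+\dots)$ times
$[(1+4t^2)\cosh^2\pi t]^{-1}$, and the latter factor integrates to $\pi/6$.

The identity for $\Pi_1$ and one more integration by parts give
\begin{equation}
{\rm f.p.}\!\int\Big(\frac{\Pi_0^2}{E^2}+\frac{2\Pi_0\Pi_1}{E}\Big)
=2\ell K+\frac J2-\frac{\ell k_1}{4}.
\end{equation}
Adding the contributions of the lower limit, with $\Pi_1(0)=\frac18$, we find
\begin{equation}
\cB_{\nu=0}=2J_0-2\ell^2(1+L)+M\Big[\frac\ell2L^2+\ell k_0L
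+\ell\Big(\frac54-\frac{k_0}2-4K\Big)-J\Big].
\end{equation}

The $\nu\ne0$ part is obtained from Eq.~(\ref{eq:sums}) by replacing $\sum_j$
with $\sum_j-\int_0^\infty dj$. It is regular at $M=0$. The Euler--Maclaurin
formula replaces $j$, $j^3$, $j^5$ in the Taylor series of the summand by
$-\frac1{12}$, $\frac1{120}$, $-\frac1{252}$. From
\begin{equation}
W_{\rm B}=(6\ell-4)\big[\sigma j+(2uv-\tfrac23\sigma^2)j^2\big]
+\big[0.07851(u^3+v^3)-\tfrac1{15}\sigma uv\big]j^3+\dots
\end{equation}
the sums over $a,b$ become products of $\eta$ values, and
$\cB_{\nu\ne0}=-0.032(1)+0.0300(3)M$. Altogether
\begin{equation}
\cB=B_0-2\ell^2L+M\big(\tfrac12\ell L^2+\ell k_0L+B_1\big),\qquad
B_0=-2.110(1),\quad B_1=2.3597(3).\label{eq:Bexp}
\end{equation}

\subsection*{C. The term beyond GPF near $z=1$}

Define $C(a,b)=\sum_w(-1)^NW_{\rm F}$ and $C^0(a,b)=\sum_w(-1)^NW_{\rm F}/N$.
As $b\to\infty$, only the regions $w-b=\cO(1)$ and $w=\cO(1)$ survive the
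alternating sum. Hence $C(a,b)=P_a+(-1)^b\bar P_a+\cO(1/b)$, where
Eq.~(\ref{eq:WF}) gives
\begin{align}
P_a&=\sum_{i\in\mathbb Z}(-1)^{a+i}
\big[U_\kappa(1-x)+\ln|x|-2\ln|1-x|+4\psi(x)\big]_{x=i/a},
&\kappa&=1+\theta(x)+\theta(x-1),\\
\bar P_a&=\sum_{i\ge1}(-1)^{a+i}
\big[U_\kappa(x)-2\psi(x)+2\ell\,{\rm sgn}(x-1)\big]_{x=i/a},
&\kappa&=\theta(x-1).
\end{align}
The summands are continuous at $x=0$ and $x=1$. In the same limit, the
nonalternating part of the $b$th term of Eq.~(\ref{eq:s}) is $4G(-k)/b^2$,
and that of $C^0$ is $P_a/2b$. Comparison with Eq.~(\ref{eq:crit}) gives
\begin{equation}
S=\sum_{a\ge1}P_a/a .
\end{equation}
Now let $R(a,b)=C(a,b)-P_a-P_b-(-1)^b\bar P_a-(-1)^a\bar P_b$, which is
$\cO(1/ab)$. In $\partial\cF/\partial\mu$, the term $P_a$ multiplies
$\sum_bz^{2b}/b\to-L$, and $\bar P_a$ multiplies $\sum_b(-z)^b/b\to-\ell$.
Therefore
\begin{equation}
\cF=F_0+M\big[4S(L-1)+F_1\big],\qquad
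F_0=4\sum_{a,b}\frac{C^0(a,b)}{ab},\qquad
F_1=4\ell\sum_a\frac{\bar P_a}{a}-2\sum_{a,b}\frac{R(a,b)}{ab}.
\label{eq:Fexp}
\end{equation}

Direct summation gives $P_1=0.91436$, $P_2=0.41726$, $\bar P_1=0.02088$,
$\bar P_2=-0.01179$, and
\begin{equation*}
\begin{array}{c|cccc}
b&1&2&3&4\\ \hline
C(1,b)&1.5333&1.1998&1.1212&1.0772\\
R(1,b)&\ -0.2537\ &\ -0.1645\ &\ -0.0986\ &\ -0.0892\\
C^0(1,b)\ &0.3553&0.2035&0.1339&0.1100
\end{array}
\end{equation*}
For larger indices we use Euler--Boole summation. The sum over $w$ is
determined by the points $w_*=0$, $a$, $b$, $a+b$, where the summand has a
nonanalytic part
$\theta(\Delta)\sum_ic_i\Delta^i+\ln|\Delta|\sum_il_i\Delta^i$ with
$\Delta=w-w_*$. Each point contributes
\begin{equation}
(-1)^{a+b+w_*}\big[-\tfrac14c_1+2\eta'(-2)l_2+\tfrac18c_3+2\eta'(-4)l_4
-\tfrac14c_5+\dots\big],
\end{equation}
where $\eta'(-2)=0.21314$ and $\eta'(-4)=-0.24750$. At $w_*=a+b$, for example,
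Eq.~(\ref{eq:WF}) gives $c_1=-4\sigma$, $l_2=-\sigma^2/2$,
$c_3=\frac2{15}\sigma^3+\frac13\sigma uv$ and $l_4=-(u^4+v^4)/8$. In this way
$C=C_1+(-1)^bC_2(u,v)+(-1)^aC_2(v,u)+(-1)^{a+b}C_3$, with
\begin{align}
C_1&=\sigma-0.21314\sigma^2+\tfrac1{60}\sigma^3+\tfrac1{24}\sigma uv
+0.06187(u^4+v^4)+\dots,\nonumber\\
C_2&=-0.01895(u+2v)+0.04342u^2-0.01579uv-0.06315v^2\nonumber\\
&\quad-0.03105u^3+0.02280\,uv(v-u)-0.00302v^3+\dots,\nonumber\\
C_3&=-0.01986\sigma+0.00193(u^3+v^3)+0.00677\sigma uv+\dots .
\label{eq:asym}
\end{align}
For $abC^0$ the corresponding three functions are
$\frac12-0.10657\sigma+\frac1{120}\sigma^2+0.0309(u^3+v^3)+\dots$, then
$-0.01895+0.04342u-0.03158v+\dots$, and $-0.01986+\dots$. These expansions are
already accurate at $a=b=2$. The displayed terms give $R(2,2)=-0.0899$, and
direct summation gives $-0.0897$.

The tails are now sums of zeta values. In the numbers below we also kept the
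next terms of the expansions, which change each sum by less than $10^{-3}$:
\begin{equation}
\sum_{a\ge3}\frac{P_a}a=0.3835,\quad
\sum_{a\ge3}\frac{\bar P_a}a=-0.0033,\quad
\sum_{a,b\ge2}\frac{R}{ab}=-0.1561,\quad
\sum_{a,b\ge2}\frac{C^0}{ab}=0.1767 .
\end{equation}
It remains to sum the row $a=1$, $b\ge5$. Both $bR(1,b)$ and
$b[bC^0(1,b)-P_1/2-(-1)^b\bar P_1]$ have expansions in $1/b$, with a smooth
part and a small alternating part. We match $e_0+e_1/b+(-1)^be_2$ to their
values at $b=2,3,4$ and obtain $\sum_{b\ge2}R(1,b)/b=-0.2133(3)$ and
$\sum_{b\ge2}C^0(1,b)/b=0.2714$. Hence
\begin{equation}
S=1.5065(2),\qquad F_0=4.299(3),\qquad F_1=1.705(2).
\end{equation}

\subsection*{D. The critical point}

We insert Eqs.~(\ref{eq:Li}), (\ref{eq:Texp}), (\ref{eq:Bexp}) and
(\ref{eq:Fexp}) into Eq.~(\ref{eq:main}). Now $M=-2\ln y$ and
$y\,d/dy=-2\,d/dM$. We use $4^h\sin(\pi\delta)/\pi=16\delta(1-2\ell\delta)
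+\dots$. At order $\delta$ the logarithms cancel, and the coefficients at
$y=1$ are
\begin{align}
p_c^{(1)}&=-2\eta'(3)-4\zeta'(3)-(14+4\ell)\zeta(3)+3\pi^2\ell=1.0348,\\
n_c^{(1)}&=-2\eta'(2)-8\zeta'(2)-8\ell\zeta(2)-4\ell^2=-3.7455 .
\end{align}
At order $\delta^2$ the singular part of the pressure is
$(-32+64-32)\ell^2L=0$. The singular parts of the $M$ derivatives of the four
terms in Eq.~(\ref{eq:main}) are
\begin{equation*}
\begin{array}{c|ccc}
&1/M&L^2&L\\ \hline
p_2&\ -32\ell^2\ &8\ell&\ 24\ell^2+16\ell(\gE+k_0+1)-64S\\
\mu_1p_1'&64\ell^2&\ -8\ell\ &-16\ell(1+\ell+\gE)\\
\mu_2p_0'&0&0&8\mu_2\\
\frac12\mu_1^2p_0''\ &-32\ell^2&0&0
\end{array}
\end{equation*}
The first two columns sum to zero. The third sums to
$8(\mu_2-8S+2\ell k_0+\ell^2)$, which vanishes by Eq.~(\ref{eq:mu2}). With
$Z(x)=(4\ell+2\ell^2)\zeta(x)+4(1+\ell)\zeta'(x)+2\zeta''(x)$, the finite
coefficients of $\delta^2$ are
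\begin{align}
p_c^{(2)}={}&\eta''(3)-4\ell\eta'(2)+4\ell^3+\tfrac32\pi^2\mu_2+Z(3)
+32\ell\cH(2)+16\cH'(2)+16(B_0-F_0)\nonumber\\
&-16\ell\big[(1+\ell)\zeta(2)+\zeta'(2)-2\cH(1)\big]=116.83(8),\\
n_c^{(2)}={}&\eta''(2)-4\ell\eta'(1)+2\ell^2+2\ell\mu_2+2Z(2)
-32\ell\cH(1)-16\cH'(1)-32(\ell k_0+B_1-F_1)\nonumber\\
&+8\ell\big[2\gE^2+\tfrac13\pi^2+4\gamma_1+2\ell+4\big]=74.89(7),
\end{align}
where $Z(2)=3.7703$, $Z(3)=3.6255$, $\eta'(2)=0.10132$,
$\eta''(2)=-0.05038$ and $\eta''(3)=-0.03324$. Setting $\delta=\epsilon/2$
gives Eqs.~(\ref{eq:nc}) and (\ref{eq:pc}). Finally, Eq.~(\ref{eq:TF}) gives
$\ln(T_{\rm F}/T_c)=1.3475+0.0429\,\epsilon+0.664\,\epsilon^2$, which is
Eq.~(\ref{eq:Tc}).

\end{document}
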